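\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tA}{\widetilde{\mathbb A}}
\newcommand{\tD}{\widetilde{\mathbb D}}
\newcommand{\tE}{\widetilde{\mathbb E}}

\title[Minimal representation-infinite algebras]{The Minimal Representation-Infinite Algebras with at least Nine Simple Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G20, 16G60}
\keywords{Minimal representation-infinite algebras, critical algebras, special biserial algebras, coverings}

\begin{document}

\begin{abstract}
Let $k$ be an algebraically closed field. We classify the minimal representation-infinite $k$-algebras with at least nine simple modules. This removes the hypothesis ``special biserial'' from a theorem of Ringel, and it accounts for all but finitely many minimal representation-infinite algebras. The bound nine is optimal for our list.
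\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field. All algebras will be finite dimensional basic $k$-algebras. An algebra is \emph{minimal representation-infinite} if it has infinitely many isomorphism classes of indecomposable modules, whereas none of its proper factor algebras has. These algebras played a central role in the work on multiplicative bases \cite{BGRS}, and a covering theorem of Bongartz \cite{B3} divides them into three kinds.

The non-distributive ones were classified by Bongartz \cite{B5}. For the second kind, all finite convex subcategories of the universal cover are representation-finite. Ringel \cite{R2} proved that these algebras are special biserial and classified them: up to nodes, they are the cycle algebras, the barbell algebras with non-serial bar and the wind wheel algebras. Mousavand \cite{M} showed that biserial algebras yield nothing further. For the third kind, the universal cover contains a tame concealed algebra of type $\tD_n$ or $\tE_n$. Bongartz \cite{B5} showed that such an algebra is obtained from the tame concealed one by glueing. It remained open which glueings are minimal representation-infinite, and a complete classification is described in \cite{B5} as out of reach. We are going to solve this problem up to finitely many algebras.

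Here is a rough description of the algebras which occur; the definitions are in sections 3 and 4. A \emph{beam} is a tame concealed algebra of type $\tD_n$ which consists of a line with a cap at either end. A \emph{key} has a cap at one end, and at the other end a cycle with a zero relation, as in a barbell. Beams and keys are called \emph{frames}. A \emph{stitching} of a frame identifies a predecessor closed subquiver with a successor closed one, subject to two local conditions. These conditions leave little room: at most four pairs of arrows are identified, and every other identification is of the kind which turns a source and a sink into a node.

\begin{theorem}\label{T1}
Every stitched frame is minimal representation-infinite.
\end{theorem}

\begin{theorem}\label{T2}
An algebra $\Lambda$ with at least nine simple modules is minimal representation-infinite if and only if one of the following holds.
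\begin{enumerate}
\item $\Lambda$ is special biserial, and resolving its nodes yields a cycle algebra, a barbell algebra with non-serial bar, or a wind wheel algebra.
\item $\Lambda$ is a stitched frame.
\item $\Lambda$ is a canonical algebra of type $(2,2,p)$, or is obtained from one by glueing the source and the sink to a node.
\item $\Lambda$ is tame concealed of type $\tE_8$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T3}
Up to isomorphism, only finitely many minimal representation-infinite algebras are not of one of the forms {\rm(1)--(4)}. They have dimension at most $45$. One of them has eight simple modules, has no node, and is wild.
\end{theorem}

We do not list these finitely many algebras, and we do not describe the module categories of the stitched frames. For nodes and their resolution we refer to \cite{MV} and \cite[section 7]{R2}.

The proof of Theorem \ref{T1} rests on a strict inequality for the radical vector of a tame concealed algebra (Lemma \ref{ineq}), applied where this vector is maximal. The proof of Theorem \ref{T2} cuts and rejoins strings. This method is taken from Ringel's treatment of a shortest cyclic word in \cite[section 8]{R2}. Neither proof inspects the list of tame concealed algebras of type $\tE_n$.

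\section{Preliminaries: Wrappings}

Paths and walks are written from left to right. A vertex is \emph{mixed} if it is neither a source nor a sink. Every statement has a dual, obtained by reversing the arrows, which we use freely. Apart from the canonical algebras, our algebras come with a presentation by a quiver with zero relations and commutativity relations. Thus the non-zero paths, taken up to equality in the algebra, form a basis. An algebra is \emph{Schurian} if $\dim e\Lambda f\le 1$ for all primitive idempotents $e,f$. By a \emph{critical} algebra we mean a Schurian tame concealed algebra of type $\tD_n$ or $\tE_n$.

A \emph{wrapping} $F\colon K\to\Lambda$ is a morphism of the quivers with the following properties.

(W1) Different arrows with the same start, or with the same end, have different images.

(W2) If $p$ is a non-zero path of $K$, then $Fp$ is non-zero, and the paths equal to $Fp$ in $\Lambda$ are just the images of the paths equal to $p$ in $K$.

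We call $F$ \emph{full} if every non-zero path of $\Lambda$ is the image of a non-zero path. Wrappings are special cleaving functors in the sense of Bautista, Larri\'on and Salmer\'on, and the next lemma is the standard property of these functors, see \cite[section 3]{BGRS}.

\begin{lemma}\label{full}
Let $F\colon K\to\Lambda$ be a wrapping with $K$ representation-infinite. Then $\Lambda$ is representation-infinite. If $\Lambda$ is minimal representation-infinite, then $F$ is full.
\end{lemma}

\begin{proof}
For a $K$-module $M$ let $(F_*M)_x=\bigoplus_{Fu=x}M_u$, with the obvious action of the arrows. By (W2) this is a $\Lambda$-module. It is annihilated by the ideal $J$ spanned by the paths which are not images of non-zero paths. By (W1), $M$ is a direct summand of the quiver representation $F^*F_*M$. If $\Lambda/J$ were representation-finite, there would thus be only finitely many indecomposable $M$.
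\end{proof}

We need the following known result.

\medskip
{\bf (A)} \emph{Let $\Lambda$ be distributive and minimal representation-infinite. Then $\Lambda$ is the linearization of its ray category. With respect to this presentation, either there is a wrapping $K\to\Lambda$ with $K$ critical, or $\Lambda$ is special biserial and admits wrappings from path algebras of type $\mathbb A_n$ with $n$ arbitrarily large.}
\medskip

The first assertion is \cite[Theorem 2]{B3}, which also says that the universal cover is interval-finite with free group. If the cover has a representation-infinite finite convex subcategory, then it has a critical one, see \cite{B1,B2} and the last section of \cite{B5}. Otherwise $\Lambda$ is special biserial and the cover contains arbitrarily long convex lines \cite[section 9]{R2}. The covering functor restricts to a wrapping on any finite convex subcategory. For a Schurian algebra given by zero relations and commutativity relations, the presentation in (A) is the given one.

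\section{The beams and the keys}

A \emph{cap} at a vertex $c$ involves two new vertices $a,b$, its \emph{tips}, and is of one of three kinds.
\begin{itemize}
\item A \emph{fork} is $a\rightarrow c\leftarrow b$ or $a\leftarrow c\rightarrow b$.
\item A \emph{bend} is $a\xrightarrow{\alpha}c\xrightarrow{\beta}b$.
\item A \emph{cell} is a bend together with a \emph{bypass}
$$a\xrightarrow{\xi_1}x_1\xrightarrow{\xi_2}\cdots\longrightarrow x_q\xrightarrow{\xi_{q+1}}b\qquad(q\ge1)$$
through new \emph{inner} vertices $x_i$, and the relation $\alpha\beta=\xi_1\cdots\xi_{q+1}$. These two paths are the \emph{sides} of the cell.
\end{itemize}
We call $c$ a \emph{branch vertex}. An arrow from a tip to $c$ is an \emph{entry}, an arrow from $c$ to a tip is an \emph{exit}. By the \emph{two arrows of a cap} we mean its entries and exits. All other arrows, including those of a bypass, are \emph{ordinary}.

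Take a quiver of type $\mathbb A_{m+1}$ with vertices $c_0,\dots,c_m$, where $m\ge0$ and the orientation is arbitrary. It will be called the \emph{shaft}.

A \emph{beam} is obtained by attaching one cap at $c_0$ and one at $c_m$. For $m=0$ we require that at least one of them is a cell.

A \emph{key} is obtained by attaching a cap at $c_0$ and a cycle, the \emph{bow}, at the vertex $j=c_m$. One arrow $\lambda$ of the bow starts at $j$ and one arrow $\mu$ of the bow ends at $j$; possibly $\lambda=\mu$ is a loop. Otherwise the orientation is arbitrary. We impose the relation $\mu\lambda=0$.

A \emph{frame} is a beam or a key. A key $L$ has an \emph{unfolding} $\widehat L$. This is the beam with two copies of the cap of $L$ whose shaft runs from $c_0$ to $j$, once around the bow, and back to $c_0$. The natural map $\widehat L\to L$ is a full wrapping. For a beam $L$ we put $\widehat L=L$.

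Two further known results can now be stated.

\medskip
{\bf (B)} (\cite{B1,HV}, see also \cite{R1}.) \emph{The critical algebras of type $\tD_n$ are the beams and the path algebras of type $\tD_4$. Those of type $\tE_n$ have at most nine vertices.}

\medskip
{\bf (C)} (\cite{B5}.) \emph{Tame concealed algebras are minimal representation-infinite. The non-distributive minimal representation-infinite algebras which are not special biserial are the following, and those obtained from them by glueing the source and the sink to a node: the canonical algebras of types $(2,2,p)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$, and the keys with $m=0$, an oriented bow, and a bend or a cell as cap.}
\medskip

The keys in (C) are the algebras $C(p)$ and $D(p,q)$ of \cite{B5}. The examples in \cite[section 16]{R2} are keys whose cap is a fork.

Suppose that $\Lambda$ admits a full wrapping from a frame. The images of the sides will be called the \emph{sides} of $\Lambda$. They are the only non-zero paths which are equal to another path. A \emph{string} of $\Lambda$ is a reduced walk such that neither it nor its inverse contains a zero path or a side. A \emph{band} is a closed walk with both direct and inverse letters all of whose powers are strings. A frame has only finitely many strings, since a string which enters a cap cannot leave it again.

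\section{Stitching}

Let $L$ be a frame. A \emph{stitching} of $L$ is an isomorphism $\varphi\colon U\to V$ between full subquivers, possibly empty or disconnected, such that $U$ is closed under predecessors, $V$ is closed under successors, and the following holds.

(S1) If $\gamma$ is an arrow of $U$, then $\gamma$ is an entry or $\varphi\gamma$ is an exit.

(S2) If $\varphi u$ is a source of $L$, then all arrows starting at $u$ lie in $U$. If $u\in U$ is a sink of $L$, then all arrows ending at $\varphi u$ lie in $V$.

The subquivers $U$ and $V$ may overlap. We identify every vertex and every arrow of $U$ with its image under $\varphi$, and denote by $F$ the projection onto the resulting quiver. The \emph{stitched frame} $L/\varphi$ is given by this quiver with the following relations: a path is zero unless it is the image of a non-zero path of $L$, and the images of the two sides of a cell are equal.

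By (S1), $U$ has at most four arrows. An isolated vertex of $U$ is a source of $L$ and is sent to a sink. Examples are given in section 8.

\begin{lemma}\label{chain}
Let $\varphi$ be a stitching of $L$.
\begin{enumerate}
\item[(a)] Every fibre of $F$ is a chain $u<\varphi u<\dots<\varphi^ru$. Going up the chain, incoming arrows can only be gained and outgoing arrows can only be lost. A source already carries all outgoing arrows of its fibre, a sink all incoming arrows. Two walks with the same image differ by a power of $\varphi$.
\item[(b)] Different ordinary arrows have different images.
\item[(c)] Two sources in the same fibre are tips, and so are two sinks.
\item[(d)] If a fibre contains a mixed vertex which is not a branch vertex, then all its other vertices are tips. If it contains two branch vertices $c<c'$, then $c'=\varphi c$, the shaft arrow at $c$ starts at $c$, and the one at $c'$ ends at $c'$.
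\item[(e)] Neither $U$ nor $V$ contains two consecutive ordinary arrows, or a side.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\gamma$ is not an entry, then by (S1) all $\varphi^i\gamma$ with $i\ge1$ are exits, as far as they are defined. This yields (b). The $\varphi$-periodic vertices form a set closed under predecessors and successors. It is not all of $L$, since $L$ has an ordinary arrow, so it is empty. The rest of (a) follows from the definitions.

(c) Let $u$ and $\varphi u$ be sources. Some arrow at $\varphi u$ is not an exit, so $u$ is a tip. Then at most two arrows start at $\varphi u$, so $\varphi u$ is not a branch vertex. Hence all its arrows come from entries at $u$. There is only one such entry, so $\varphi u$ is a tip.

(d) If an ordinary arrow ends at $u\in U$, then it is sent to an exit, so all vertices above $u$ are tips. This, its dual, and (c) give all the assertions.

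(e) Two exits cannot be composed. If $U$ contains a side, then it contains the whole cell. The case of $V$ is dual.
\end{proof}

It follows that $F\colon L\to L/\varphi$ is a full wrapping. For a key, $j$ is the only mixed vertex of its fibre, so $F(\mu\lambda)=0$. Hence a walk in $L$ whose image is a string is itself a string.

\section{Proof of Theorem \ref{T1}}

Let $\Lambda=L/\varphi$. By Lemma \ref{full}, applied to $\widehat L$, this algebra is representation-infinite. We show that $\Lambda$ has only finitely many strings, and that $\widehat L\to\Lambda$ is the only wrapping from a critical algebra.

\subsection{The strings}
The images of the walks $\alpha^{-1}\xi_1$ and $\beta\xi_{q+1}^{-1}$ of a cell will be called \emph{hooks}.

\begin{lemma}\label{strings}
{\rm(a)} A string of $\Lambda$ which contains neither a hook nor the inverse of a hook lifts to $L$.

{\rm(b)} The strings which begin with a hook have bounded length. From the end of the hook on, all their vertices are images of inner vertices of bypasses.

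Consequently $\Lambda$ has only finitely many strings.
\end{lemma}

\begin{proof}
(a) Let $s=l_1\cdots l_n$ be a string which does not lift, whereas all its proper substrings do. We have to find a hook or an inverse hook in $s$. Non-zero paths lift, and so do two arrows with a common start or end. Thus $n\ge3$.

Lift $l_1\cdots l_{n-1}$ and $l_2\cdots l_n$. The two resulting lifts of $t=l_2\cdots l_{n-1}$ differ by a non-trivial power of $\varphi$. After inverting $s$, we may assume that the first one is the higher one. If $l_1$ were an inverse letter, we could add it to the lower lift, by \ref{chain}(a). If $l_n$ were an inverse letter, we could add it to the higher lift. So both are direct.

Since $s$ is not a path, the lower lift of $t$ contains an inverse letter $\gamma^{-1}$. If $\gamma$ is an entry, then the next letter of the lower lift has to be $\xi_1$, and we have a hook. Otherwise the corresponding arrow of the higher lift is an exit. There the preceding letter has to be $\xi_{q+1}$, and we have an inverse hook.

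(b) Suppose the string begins with the image of $\alpha^{-1}\xi_1\cdots\xi_i$, where $i\le q$. By \ref{chain}(d), the only direct letter which can follow is $F\xi_{i+1}$, and this is forbidden for $i=q$. If an inverse letter follows, then $x_i\in U$, so $i=1$ and $\varphi\xi_1$ is an exit. By \ref{chain}(a), the new letter is given by the last arrow $\xi'$ of a bypass ending at $\varphi x_1$. So we have reached a hook of the second kind. By the dual argument, the string can leave the new bypass only if $\xi'$ lies in $V$. This is not the case, since only one arrow ends at $x_1$.
\end{proof}

\subsection{An inequality for critical algebras}
Let $K$ be critical, and let $h$ be the minimal positive radical vector of its Euler form. For a set $X$ of paths which all end at $v$, or all start at $v$, let $h(X)$ be the sum of the values of $h$ at the other ends, with one summand for each path. Let $N(v)$ be the sum of the values at the neighbors of $v$. Since $K$ has global dimension at most two, the Euler form is the Tits form, and
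\begin{equation}\label{E}
N(v)=2h_v+\sum_u r_{uv}h_u\ \ge\ 2h_v,
\end{equation}
where $r_{uv}$ is the number of minimal relations between $u$ and $v$.

\begin{lemma}\label{ineq}
Let $X$ be a set of non-trivial paths ending at $v$, and $Y$ a set of non-trivial paths starting at $v$. Assume that each set contains a non-zero path, and that $pp'=0$ for all $p\in X$, $p'\in Y$.
\begin{enumerate}
\item[(a)] If all these paths are non-zero, and none factors through another one of the same set, then $h(X)+h(Y)<h_v$.
\item[(b)] If all these paths have length at most two, and none is a subpath of another one, then $h_v+h(X)+h(Y)<N(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the structure of the module category of a tame concealed algebra \cite[4.3]{R1}. The defect $\partial$ is additive, with $\partial P(u)=-h_u$ for the projective module $P(u)$ at $u$. It is negative on non-zero preprojective modules and positive on non-zero preinjective modules. Preprojective modules have projective dimension at most one.

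(a) Let $x$ run through the starting vertices of the paths in $X$, and $y$ through the end vertices of those in $Y$. The paths give maps
$$\textstyle\bigoplus P(y)\xrightarrow{\ g\ }P(v)\xrightarrow{\ f\ }\bigoplus P(x)$$
with zero composition. The cokernel $M$ of $g$ is local and has a non-zero map $\bar f$ to $\bigoplus P(x)$, so it is preprojective. Therefore the image of $g$ is projective. By our assumption on $Y$, the map $g$ is a projective cover of its image, so it is injective. Hence $\partial M=h(Y)-h_v$.

Now apply the Nakayama functor $\nu$. The kernel $M'$ of $\nu f$ has simple socle and receives a non-zero map from an injective module, so it is preinjective. By our assumption on $X$, the map $\nu f$ is a minimal injective copresentation of $M'$. Hence the cokernel of $f$ is $\tau^{-1}M'$, which is non-zero and preinjective. Since $\ker\bar f$ is preprojective or zero, we get
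$$h(Y)-h_v=\partial M=\partial(\ker\bar f)-h(X)-\partial(\tau^{-1}M')<-h(X).$$

(b) Discard the zero paths, and then successively paths which factor through a remaining one, until (a) applies. Each discarded path has length two, and it is zero or equal to a path outside the discarded ones. These relations are part of a minimal system of relations, since each involves its own path of length two. So the discarded paths contribute at most $\sum_u r_{uv}h_u$. Now use \eqref{E}.
\end{proof}

\subsection{The vertices where $h$ is maximal}
Let $G\colon K\to\Lambda$ be a wrapping with $K$ critical. Let $H$ be the maximum of $h$, and fix a vertex $w$ with $h_w=H$. By \ref{ineq}(a), every path of length two which starts or ends at $w$ is non-zero. We say that an arrow at $w$ \emph{contributes} the value of $h$ at its other end.

The vertices of $L$ in the fibre over $Gw$ will be called \emph{levels}. An arrow of $K$ ending (or starting) at $w$ \emph{lives} at the level $u$ if it has the same image as an arrow ending (or starting) at $u$. We use the same letters for corresponding arrows and vertices of $K$ and $L$. Recall that the image of a non-zero path of $K$ lifts to $L$.

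Suppose that the two arrows of a cap at the level $c$ are present at $w$, with other ends $a,b$. If $\alpha\colon a\to w$ is an entry, then by \ref{chain}(a) no other arrow of $K$ starts at $a$, except for $\xi_1$ in the case of a cell. The dual holds for exits. We call the cap \emph{isolated} if all of it occurs in $K$, if $h=H/2$ on its vertices other than $w$, and if no further arrow of $K$ meets these vertices. We call it \emph{good} if it is isolated or $h_a+h_b<H$.

Let $A$ be the set of paths of length two in $K$ whose last arrow is an entry of the cap. Let $B$ be the set of those whose first arrow is an exit of the cap.

\begin{lemma}\label{good1}
The cap is good, unless $A\neq\emptyset$ and its two arrows lie in $U$, or $B\neq\emptyset$ and its two arrows lie in $V$.
\end{lemma}

\begin{proof}
Consider a fork, say with two entries. A path in $A$ is non-zero and can only be lifted above $c$, so both entries would lie in $U$. Thus $A$ is empty. Then $w$ is the only neighbor of $a$ and of $b$, and $h_a,h_b\le H/2$ by \eqref{E}.

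Consider a bend or a cell, and assume $h_a+h_b\ge H$. Then $\alpha\beta\neq0$ in $K$, by \ref{ineq}(a). Let $X$ be the set of arrows of $K$ ending at $a$.

For a bend, suppose $X\neq\emptyset$. Then $\alpha\beta$ does not lie in $U$, so $\omega\alpha\beta=0$ for all $\omega\in X$. Now \ref{ineq}(b) gives $h_a+h(X)+h_b<N(a)=H+h(X)$, a contradiction. So $w$ is the only neighbor of $a$, and dually of $b$. We conclude as for a fork.

For a cell, (W2) shows that the whole cell occurs in $K$. So $r_{ab}\ge1$, and \eqref{E} gives
\begin{equation}\label{cell}
2h_a+h_b\le H+h_{x_1}+h(X),\qquad\text{hence}\qquad h_a\le h_{x_1}+h(X).
\end{equation}
Let $X'$ consist of the paths $\omega\xi_1$ with $\omega\in X$, and of the arrows other than $\xi_1$ ending at $x_1$. By \ref{chain}(d), they have zero composition with every arrow starting at $x_1$. If $X'\neq\emptyset$, then $h_{x_1}+h(X)<h_a$. This follows from \ref{ineq}(b) at $x_1$ if $X'$ contains a non-zero path, and from \ref{ineq}(a) at $a$ otherwise. It contradicts \eqref{cell}. So $X'$ is empty and $h_a\le h_{x_1}$.

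Dually, no further arrow starts at $b$ or $x_q$, and $h_b\le h_{x_q}$. By \ref{chain}(e), no other arrow can meet the bypass. Then $h$ is convex along the bypass, by \eqref{E}, and the two inequalities force it to be constant. By \eqref{cell}, the constant is $H/2$.
\end{proof}

\begin{lemma}\label{good2}
Suppose that a third arrow at $w$ lives at the level $c$. Then the cap is good, unless $U$ or $V$ contains three arrows at $c$.
\end{lemma}

\begin{proof}
By Lemma \ref{good1} and duality, it suffices to exclude that $A\neq\emptyset$ and that the arrows of $U$ at $c$ are just the two arrows of the cap. Let $X$ and $Y$ be the sets of the other arrows of $K$ ending and starting at $w$. All arrows ending at $c$ lie in $U$, so the third arrow belongs to $Y$.

The paths in $X\cup A$ lift only to levels above $c$. Those in $Y\cup B$ do not lift to such levels; for $B$, note that $\varphi$ sends exits to exits. So all compositions vanish, and \ref{ineq}(b) gives
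$$H+h(A)+h(B)<N(w)-h(X)-h(Y)=h_a+h_b.$$
The cap is not a cell, by \ref{chain}(e). Hence \eqref{E} at $a$ and $b$ yields $2h_a+2h_b\le 2H+h(A)+h(B)$, a contradiction.
\end{proof}

\begin{lemma}\label{max}
The arrows at $w$ all live at a common level, and they fall into two groups. Each group is either a single arrow contributing $H$, or the pair of arrows of an isolated cap at this level.
\end{lemma}

\begin{proof}
\emph{Step 1: There is a common level.} Suppose not. Then there are levels $u<v$, an outgoing arrow $\sigma$ whose highest level is $u$, and an incoming arrow $\rho$ whose lowest level is $v$. Choose them so that the interval from $u$ to $v$ is minimal with respect to inclusion. Call an arrow at $w$ \emph{common} if it lives at both $u$ and $v$. Any other arrow at $w$ is incoming and lives only at levels $\ge v$, or is outgoing and lives only at levels $\le u$. By \ref{ineq}(a), these other arrows together contribute less than $H$. So the common arrows contribute more than $H$, and there are at least two of them.

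Thus three arrows meet at $u$, and also at $v$. By \ref{chain}(d), $u$ and $v=\varphi u$ are the two branch vertices of a beam, and there are exactly two common arrows. There is no fifth arrow at $w$. Indeed, if an incoming arrow had its lowest level above $v$, then $v$ would not be a sink. We would obtain a second minimal interval starting at or above $v$, and hence a third branch vertex. The case of an outgoing arrow is dual.

By Lemma \ref{good2} both caps are good, so the common pair is not the pair of arrows of either cap. Hence it consists of the shaft arrow $e$ starting at $u$ and the shaft arrow $e'$ ending at $v$. The two caps are then given by $\{e',\sigma\}$ and $\{e,\rho\}$. Since $N(w)\ge 2H$, both are isolated. But then $\sigma$ and $\rho$ together contribute $H$, a contradiction.

\emph{Step 2: The two groups.} Let $c$ be a common level. By \ref{ineq}(a), a pair $\mu,\lambda$ contributes less than $H$. Suppose that the arrows at $w$ do not comprise the two arrows of a cap and a third arrow. Then they form at most two groups, each a single arrow or the pair $\mu,\lambda$. The assertion follows from $N(w)\ge2H$.

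Suppose next that there is a good cap and a third arrow. The remaining arrows contribute at least $H$. So they are a single arrow, or the two arrows of a second cap, which is good by Lemma \ref{good2}. Again the assertion follows.

By Lemma \ref{good2}, only one case is left. After replacing $c$ by $\varphi^{-1}c$ if necessary, $U$ contains three arrows at $c$. Then $c$ and $\varphi c$ are branch vertices, neither cap is a cell, and there are just three arrows at $w$. The incoming ones are the entries at $c$, and the outgoing ones are the exits at $\varphi c$. Form $A$ for the cap at $c$, and $B$ for the cap at $\varphi c$. By \eqref{E} at the three neighbors,
$$2N(w)\le 3H+h(A)+h(B).$$
If $A$ and $B$ are both non-empty, then $H+h(A)+h(B)<N(w)$ by \ref{ineq}(b). Together these give $N(w)<2H$, which is impossible. So by duality we may assume $A=\emptyset$. The cap at $c$ has an entry, and by \ref{chain}(d) this entry does not lie in $V$. Thus the cap is good by Lemma \ref{good1}, and we are in the previous case.
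\end{proof}

\begin{proposition}\label{unique}
Every wrapping $G\colon K\to L/\varphi$ with $K$ critical is isomorphic to the natural wrapping $\widehat L\to L/\varphi$. In particular, it is full.
\end{proposition}

\begin{proof}
By Lemma \ref{max}, the connected quiver of $K$ consists of a line on which $h=H$ and of two isolated caps; a cycle is excluded since $K$ is not of type $\tA_n$. As $h\ge H/2$ everywhere, there are no zero relations, by \ref{ineq}(a). So $K$ is a beam whose caps correspond to caps of $L$. If its shaft is trivial, then both caps belong to the same level, and $K=L$.

Otherwise, consider the shaft as a string. At either end, prolong it by an arrow of the cap which forms a path with the adjacent shaft arrow, if there is such an arrow. The ends of the shaft lie over branch vertices. By \ref{strings}(b) and \ref{chain}(d), the prolonged string therefore contains no hook and no inverse hook. So it lifts to $L$.

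Each end of the shaft is lifted to a branch vertex. If we have prolonged there, its lift is mixed and \ref{chain}(d) applies. If not, then three arrows start there, say. Its lift is then mixed, or is a source with three arrows, and again it is a branch vertex.

The only non-trivial strings of $L$ between branch vertices are the shaft of $\widehat L$ and its inverse. In particular, $L$ is not a beam with $m=0$. Hence the first shaft arrow of $K$ corresponds to an ordinary arrow at the level of the adjacent cap. By \ref{chain}(b), this level is the initial vertex of our lift. The same holds at the other end.
\end{proof}

\subsection{End of the proof}
We first grade $\Lambda$ so that parallel non-zero paths of the same degree are equal. For a vertex $u$ of $L$, let $d(u)$ be the number of vertices below $u$ in its fibre. Give an arrow $u\to v$ the degree $d(v)-d(u)$; this depends only on its image. If $L$ is a key with oriented bow, add a large integer to the degree of $\lambda$. This is possible, since by \ref{chain}(e) an oriented bow meets neither $U$ nor $V$.

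Two parallel non-zero paths of the same degree have lifts from $u$ to $v$ and from $\varphi^iu$ to $\varphi^iv$, with $i\ge0$. The domain of $\varphi^i$ is closed under predecessors, so we can apply $\varphi^i$ to the first lift. We obtain parallel non-zero paths of $L$, and for an oriented bow they contain $\lambda$ equally often. Such paths are equal.

Now suppose that $\Lambda/J$ is representation-infinite for some ideal $J\neq0$. The leading terms of the elements of $J$ span a non-zero ideal $J_0$. By the property of the grading, $J_0$ is spanned by paths. The algebra $\Lambda'=\Lambda/J_0$ is a degeneration of $\Lambda/J$. It is representation-infinite, since finite representation type is an open condition \cite{G}.

Let $\Lambda'_n$ be the covering of $\Lambda'$ with group $\mathbb Z/n$ defined by the grading, where $n$ is large and invertible in $k$. It is Schurian. It is representation-infinite, since every $\Lambda'$-module is a direct summand of the push-down of its pull-up. Let $\Gamma$ be a minimal representation-infinite factor algebra of $\Lambda'_n$. It is Schurian, hence distributive, and is obtained by setting some paths equal to zero. So $\Gamma\to\Lambda$ is a wrapping, and no non-zero path is mapped into $J_0$.

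We apply (A) to $\Gamma$. It yields arbitrarily long strings of $\Lambda$, or a wrapping from a critical algebra to $\Lambda$ which is not full. This contradicts Lemma \ref{strings} or Proposition \ref{unique}. Theorem \ref{T1} is proved.

\section{Proof of Theorem \ref{T2}}

Call a distributive minimal representation-infinite algebra \emph{small} if it admits a wrapping from a critical algebra with at most nine vertices. We are going to prove the following.

\begin{proposition}\label{main}
Let $\Lambda$ be distributive and minimal representation-infinite. If $\Lambda$ is neither special biserial nor small, then it is a stitched frame.
\end{proposition}

This implies Theorem \ref{T2}. The algebras listed there are minimal representation-infinite by \cite{R2}, Theorem \ref{T1} and (C). Conversely, the special biserial case is settled in \cite{R2}, and the non-distributive case by (C). Finally, let $\Lambda$ be small with at least nine simple modules. Then the wrapping $K\to\Lambda$ is full and bijective on vertices, so it is an isomorphism. Thus $\Lambda$ is a beam or is tame concealed of type $\tE_8$.

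From now on let $\Lambda$ be as in the proposition. By (A) and (B), it admits a wrapping from a beam. By Lemma \ref{full}, every wrapping from a frame is full. Every beam with a wrapping to $\Lambda$ has at least ten vertices.

\subsection{Bands and sources}

\begin{lemma}\label{noband}
$\Lambda$ has no band.
\end{lemma}

\begin{proof}
We follow \cite[section 9]{R2}. A band gives a wrapping from a path algebra of type $\tA_n$. So every non-zero path occurs in a power of the band or of its inverse.

Take the images of three arrows at a branch vertex of a beam. By duality, two of them, say $\gamma,\gamma'$, end at this vertex. Let $\delta$ be the third. If $\delta$ also ends there, locate $\gamma$ and $\gamma'$ in the band. Otherwise locate $\gamma\delta$ and $\gamma'\delta$. In both cases, prolong backwards by two letters. This gives a wrapping from a quiver of type $\tE_7$, so $\Lambda$ is small.
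\end{proof}

\begin{lemma}\label{source}
Let $F\colon L\to\Lambda$ be a wrapping from a frame, and let $v$ be a source of $L$. Then every arrow starting at $Fv$ is the image of an arrow starting at $v$.
\end{lemma}

\begin{proof}
After unfolding, we may assume that $L$ is a beam with $n\ge10$ vertices. If the assertion fails, we can attach a new arrow $v\to y$ to $L$ and still have a wrapping. We find a critical subalgebra with at most nine vertices. If $v$ is a branch vertex, there is a quiver of type $\tD_4$.

For the other cases, prolong the shaft at either end to one tip and then through the inner vertices of the bypass, if there is one. This is a string with $n-2\ge 8$ vertices. Suppose that $v$ is an interior vertex of the shaft, or the source of a cell with $q\ge2$. Then such a string passes through $v$, with at least two vertices on either side. Together with $y$, it contains a quiver of type $\tE_7$ or $\tE_8$.

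In the remaining cases, $v$ is a tip of a cap at some $c$, and the string has at least five vertices beyond $c$. For a fork or a bend, we obtain a quiver of type $\tE_8$. For a cell with $q=1$, take the cell, the vertex $y$, and four vertices beyond $c$. This is a critical algebra of type $\tE_8$. Its radical vector has the values $2,4,3,2$ at $y,a,x_1,b$, and the values $5,4,3,2,1$ from $c$ onwards.
\end{proof}

\subsection{A minimal frame}
Suppose that the two caps of a beam have the same image in $\Lambda$. Then the shaft is mapped to a closed string $sts^{-1}$, where $s$ is chosen as long as possible and $t$ is non-trivial. Since $t$ is not a band, its first and last letters are both direct or both inverse. So we can \emph{fold} the beam: identifying the two caps and the two copies of $s$, we obtain a key of smaller dimension with a wrapping to $\Lambda$.

Choose a wrapping $F\colon L\to\Lambda$ from a frame such that $\dim L$ is minimal and, subject to this, the number of forks is minimal. If $L$ is a beam, its caps have different images. We will show that $F$ is given by a stitching.

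We call an arrow \emph{short} at one of its ends in the following cases:
\begin{itemize}
\item an entry or an exit, at the branch vertex;
\item an arrow of a bypass, at a tip;
\item $\lambda$ at its start, if $\gamma\lambda=0$ in $L$ for all arrows $\gamma$ ending at $j$;
\item $\mu$ at its end, if $\mu\gamma=0$ in $L$ for all arrows $\gamma$ starting at $j$.
\end{itemize}
In all other cases the arrow is \emph{long} at this end.

\begin{lemma}\label{switch}
Let $u\neq v$ lie in the same fibre of $F$. Let $\gamma$ start at $u$ and $\gamma'$ at $v$, both being long there. Then $F\gamma=F\gamma'$.
\end{lemma}

\begin{proof}
Suppose not. A string of $L$ from $u$ to $v$ which begins with $\gamma$ and ends with $\gamma'^{-1}$ would be mapped to a band, so there is none. We claim that this leaves two possibilities.

(i) $\gamma$ and $\gamma'$ lie on the shaft and point away from each other.

(ii) $\gamma$ and $\gamma'$ are the first letters of strings $s,s'$ which lead from outside to the branch vertex of the same cap, and which share no arrows apart from a common final segment.

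In a beam, a shaft arrow leads to the cap towards which it points, and an arrow in a cap or its bypass leads to the other cap. If $\gamma$ and $\gamma'$ lead to different caps, then only (i) is possible; otherwise we have (ii). In a key, an arrow in the cap or its bypass, or a shaft arrow pointing towards $j$, can be continued around the bow in either direction and back. So if one of $\gamma,\gamma'$ is of this kind, only (i) is possible. The other arrows lead to the cap, along the bow and the shaft. The two strings cannot traverse an arrow in opposite directions, so we have (ii).

In case (i), delete the part of the shaft between $u$ and $v$, and identify $u$ with $v$. No new paths arise. We get a wrapping from a smaller frame, a contradiction.

In case (ii), form the beam with shaft $s^{-1}s'$ and a copy of the cap at both ends. The vertex where $s^{-1}$ meets $s'$ is a source. So every path of this beam comes from a non-zero path of $L$, and $F$ induces a wrapping. Fold the beam to a key $L'$. The folding identifies the two copies of the cap and of the common segment. Hence every non-zero path of $L$ accounts for at most one path of $L'$, and $u,v$ account for the same vertex. Thus $\dim L'<\dim L$.

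This count needs a correction if $\gamma=\lambda$, or symmetrically $\gamma'=\lambda$. Then $s$ passes through $u=j$ a second time, so no vertex need be lost. But $\lambda$ is long, so $L$ has a non-zero path $\delta\lambda$ of length two, and this path is lost. Again $\dim L'<\dim L$, a contradiction.
\end{proof}

\begin{lemma}\label{own}
The branch vertex of a cell does not lie in the fibre of an inner vertex $x_i$ of its own bypass.
\end{lemma}

\begin{proof}
Suppose it does. Since $\alpha^{-1}\xi_1\cdots\xi_i$ is not mapped to a band, $F\alpha=F\xi_i$. Dually, $F\beta=F\xi_{i+1}$. So $\xi_i\xi_{i+1}$ is mapped to a side, and by (W2) it is a side. Then $i=1$, which contradicts (W1).
\end{proof}

\subsection{The ordinary arrows}
Call a vertex \emph{passing} if exactly one arrow ending there and exactly one arrow starting there are long at this vertex. These two arrows are ordinary. Every mixed vertex other than a branch vertex is passing.

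\begin{lemma}\label{ordinary}
Different ordinary arrows of $L$ have different images.
\end{lemma}

\begin{proof}
If an ordinary arrow $\gamma$ ends at $u$, then one of the following holds.
\begin{enumerate}
\item[(a)] $u$ is passing, and $\gamma$ is long at $u$.
\item[(b)] Another arrow ending at $u$ is long there. Here $u$ is a sink with two ordinary arrows, or the sink of a cell, or $u=j$ and $\gamma=\mu$ is short.
\item[(c)] $u$ is a branch vertex, $\gamma$ is long at $u$, and no arrow starting at $u$ is long there.
\item[(d)] $L$ is a key with $m=0$ whose cap has two entries, and $\gamma=\mu$.
\end{enumerate}

Let $\gamma\neq\gamma'$ be ordinary arrows with the same image, ending at $u$ and $v$. By (W1), $u\neq v$. Suppose that (b) holds at $u$. By the dual of Lemma \ref{switch}, $\gamma'$ is short at $v$, so (b) or (d) holds at $v$. In case (d), $u$ is a sink with two arrows whereas three arrows end at $v$. This contradicts the dual of Lemma \ref{source}. So (b) holds at $v$, and by symmetry both arrows are short. If $u$ were the sink of a cell and $v=j$, then the string which runs from $u$ along $\beta^{-1}$, the shaft and $\lambda\cdots\mu$ would be mapped to a band. Hence $u$ and $v$ are both sinks of cells.

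If neither (b) nor (c) occurs, then long ordinary arrows start at both $u$ and $v$. They have the same image, by Lemma \ref{switch}.

Now extend $\gamma,\gamma'$ in both directions, as far as possible, to paths $p,p'$ of ordinary arrows with the same image. Here we disregard the relation $\mu\lambda$. By what we have seen and its dual, there are three cases.

\emph{Case 1: $p,p'$ end at the sinks of two cells, or start at the sources of two cells.} Then they lie in the bypasses, so both statements hold. By Lemma \ref{switch}, the two caps have the same image. This was excluded.

\emph{Case 2: $p,p'$ are infinite.} Then they wind around an oriented bow. So $\mu\lambda$ has the same image as a path of length two through another vertex $v$ of the bow. If $m\ge1$, apply Lemma \ref{switch} or its dual to $v$ and the shaft arrow at $j$. This arrow has the image of $\lambda$ or of $\mu$, contrary to (W1).

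If $m=0$, replace the bow by a bend which is mapped to $F(\mu\lambda)$. This is again a wrapping. If the cap is not a cell, we have a quiver of type $\tD_4$, so $\Lambda$ is small. If the cap is a cell, we have a smaller frame: the bend adds seven paths to the cell, whereas the bow, having length at least two, adds at least nine.

\emph{Case 3: {\rm(c)} occurs at the end of $p$ or $p'$, and its dual occurs at the start of $p$ or $p'$.} Then $L$ is a beam with $m\ge1$. We may assume that $p$ starts with the shaft arrow $e\colon c_0\to c_1$, and that one of the two paths ends at $c_m$. If $p'$ lies in a bypass, then both $c_0$ and $c_m$ lie in fibres of inner vertices of this bypass, contrary to Lemma \ref{own}. So $p'$ runs along the shaft from some $c_i$ to $c_m$, with $0<i<m$. The vertex $c_i$ is passing, with incoming arrow $\eta$ and outgoing arrow $\theta$, and $F\theta=Fe$.

Suppose there is an entry $\alpha$ at $c_0$ with $F\alpha\neq F\eta$. Cut the beam off at $c_i$, and attach there a bend which is mapped to $F(\alpha e)$. The paths ending in $\eta\theta$ are paths of $L$, so this is a wrapping. We have added three paths and removed at least four.

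Suppose there is no such entry. Delete $c_0,\dots,c_{i-1}$ and move the cap from $c_0$ to $c_i$. A path beginning with an entry followed by $\theta$ corresponds to a path of $L$ beginning with $\eta\theta$. So this is a wrapping, the new paths inject into the old ones, and $e$ is lost.

In both situations we have found a smaller frame, a contradiction.
\end{proof}

\subsection{The fibres}
For vertices $u,v$ in the same fibre, write $u\preceq v$ if every arrow ending at $u$ has the image of an arrow ending at $v$, and every arrow starting at $v$ has the image of an arrow starting at $u$. By Lemma \ref{source} and its dual, this holds whenever $u$ is a source or $v$ is a sink.

\begin{lemma}\label{mixed}
If a fibre contains two mixed vertices, then these are the branch vertices of a beam. They can be numbered so that the shaft arrow $e$ at $c_0$ starts at $c_0$ and the shaft arrow $e'$ at $c_m$ ends at $c_m$. Then $c_0\preceq c_m$.
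\end{lemma}

\begin{proof}
By Lemmas \ref{switch} and \ref{ordinary}, long ordinary arrows cannot start at two vertices of a fibre, nor end at two of them. This gives the first two assertions. For the branch vertex of a beam with $m=0$, which has no ordinary arrow, use Lemma \ref{own}.

Suppose that $\alpha$ is an entry at $c_0$ whose image is not that of an arrow ending at $c_m$. We change one cap, describing the new cap by the images of its arrows.

If there is an entry $\alpha'$ at $c_m$, then the cap at $c_m$ is a bend or a cell, since $c_m$ is mixed. Replace it by the fork with entries $F\alpha,F\alpha'$. This lowers the dimension.

Otherwise the cap at $c_m$ is a fork with exits $\beta',\beta''$. If $Fe$ differs from $F\beta'$ and $F\beta''$, replace the cap at $c_0$ by the fork with exits $F\beta',F\beta''$. This also lowers the dimension.

Finally, if $Fe=F\beta'$, replace the fork at $c_m$ by the bend $F(\alpha e)$. Let $\ell\ge1$ be the number of paths whose last arrow is $e'$. The fork accounts for $4+2\ell$ paths and the bend for $5+\ell$. So the dimension does not increase, and the number of forks drops.

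Each time we obtain a wrapping, contrary to the choice of $L$. The argument for the exits at $c_m$ is dual.
\end{proof}

Next, let $u\neq v$ be sources in the same fibre. By Lemma \ref{source}, their arrows have the same images. By Lemma \ref{switch}, each has exactly one long arrow, and these two arrows have the same image. By Lemma \ref{ordinary} they are not both ordinary. So one of $u,v$ is a tip and has at most two arrows, and then the other one is a tip as well. The two entries end at different branch vertices, which lie in a common fibre. In particular, a fibre has at most two sources. The dual statements hold for sinks.

We now order every fibre. The sources come first, then the mixed vertices, ordered as in Lemma \ref{mixed}, and then the sinks. This orders any two branch vertices in a fibre. Two sources, or two sinks, are ordered in the same way as their branch vertices. We obtain a total order such that $u<v$ implies $u\preceq v$.

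\begin{lemma}\label{order}
If two different arrows have the same image, then their starting vertices and their end vertices are ordered in the same way. Moreover, the lower arrow is an entry or the higher arrow is an exit.
\end{lemma}

\begin{proof}
By Lemma \ref{ordinary} and duality, we may assume that one of them is an entry $a\to c$. Let $\gamma\colon u\to v$ be the other one. If $u$ is a source, then $\gamma$ is an entry too, and the assertion holds by definition.

Otherwise $a<u$, and we have to show $c<v$. If $v$ is a sink, this is clear, since $c$ is not a tip and hence not a second sink. So let $v$ be mixed. Then $\gamma$ is ordinary. If $c$ is mixed, then $c<v$, because only entries end at the lower vertex in Lemma \ref{mixed}. If $c$ were a sink, then long ordinary arrows would end at both $c$ and $v$, which is impossible.
\end{proof}

Let $U$ be the full subquiver of the vertices which are not maximal in their fibre, and $V$ that of the vertices which are not minimal. For $u\in U$, let $\varphi u$ be the next vertex of the fibre.

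Let $\gamma\colon t\to u$ be an arrow with $u\in U$. As $u\preceq\varphi u$, there is an arrow $t'\to\varphi u$ with the same image, and $t<t'$ by Lemma \ref{order}. A vertex strictly between $t$ and $t'$ would also be the start of an arrow with this image. That arrow would end strictly between $u$ and $\varphi u$, which is impossible. Hence $t'=\varphi t$.

Together with its dual, this shows that $U$ is closed under predecessors, that $V$ is closed under successors, and that $\varphi$ extends to an isomorphism $U\to V$. It also shows that arrows with the same image differ by a power of $\varphi$. Condition (S1) holds by Lemma \ref{order}, and (S2) by Lemma \ref{source}. Since $F$ is a full wrapping, $\Lambda=L/\varphi$. This proves Proposition \ref{main}, and with it Theorem \ref{T2}.

\section{Proof of Theorem \ref{T3}}

Let $\Lambda$ be minimal representation-infinite and not of the forms (1)--(4). If $\Lambda$ is not distributive, then by (C) it comes from a canonical algebra of type $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$, and has dimension at most $32$. Otherwise $\Lambda$ is small, by Proposition \ref{main}. Then it is determined by a critical algebra $K$ with at most nine vertices and an equivalence relation on the vertices and arrows of $K$. There are only finitely many such data, and $\dim\Lambda\le\dim K\le\binom{10}{2}=45$.

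For the last assertion, let $\Lambda$ be given by the oriented cycle
$$v\xrightarrow{\ \lambda\ }y_1\longrightarrow y_2\longrightarrow y_3\longrightarrow y_4\longrightarrow c\xrightarrow{\ \mu\ }v,$$
two further arrows $v\to z$ and $c\to z'$, and the relation $\mu\lambda=0$. It has eight vertices and no node. It is distributive, its ideals are spanned by paths, and it has only finitely many strings. Let $\Gamma$ be a minimal representation-infinite factor algebra of $\Lambda$. By (A), there is a wrapping $K\to\Gamma$ with $K$ critical.

Suppose that both $\mu$ and $\lambda$ are present at a vertex $w$ of $K$ over $v$. Together they contribute less than $h_w$ to $N(w)$, by \ref{ineq}(a). A neighbor over $z$ contributes at most $h_w/2$, by \eqref{E}. This contradicts $N(w)\ge2h_w$. Hence the quiver of $K$ is a subquiver of the tree $T$ which consists of
$$z\longleftarrow v\longrightarrow y_1\longrightarrow\cdots\longrightarrow y_4\longrightarrow c\longrightarrow v\longrightarrow z$$
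and the arrow $c\to z'$.

By (B), $K$ has at most nine vertices, and its quiver is not a Dynkin quiver. So $K$ is the path algebra of type $\tE_8$ obtained by deleting the first vertex of $T$. Every non-zero path of $\Lambda$ lifts to $K$. Thus $\Gamma=\Lambda$, and $\Lambda$ is minimal representation-infinite. It is wild, since the wild quiver $T$ is a convex subcategory of its universal cover.

Clearly $\Lambda$ is not of the form (1), (3) or (4). At most one path of each length ends at a given vertex, so any presentation of $\Lambda$ as a stitched frame would have no cell and the same non-zero paths. This is excluded by Proposition \ref{unique}.

\section{Further examples}

All the following algebras are minimal representation-infinite, by Theorem \ref{T1}.

\medskip
{\bf Example 1.} Let $L$ be a frame whose cap at $c_0$ is a bend or a cell, with entry $a\to c_0$. Assume that the shaft begins with $c_0\to c_1$ and contains, further on, a part $u'\to u\to v\leftarrow v'$. Sending the arrow $a\to c_0$ to the arrow $u\to v$ is a stitching. It produces a vertex with two incoming and two outgoing arrows which is not a node. For special biserial algebras this cannot happen \cite[Theorem 1.1]{R2}.

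\medskip
{\bf Example 2.} Take a beam with $m\ge4$, with a fork $a\to c_0\leftarrow b$ and a bend $a'\to c_m\to b'$. Assume that the shaft begins with $c_0\to c_1\to c_2$ and ends with $c_{m-2}\to c_{m-1}\to c_m$. Then
$$\varphi\colon\quad a\mapsto c_{m-1},\quad b\mapsto a',\quad c_0\mapsto c_m,\quad c_1\mapsto b'$$
is a stitching. The quiver of $L/\varphi$ is a cycle with one additional arrow, which ends at the vertex $c=Fc_0$. The only relation is the zero relation $c_{m-2}\to c_{m-1}\to c\to c_1\to c_2$.

\medskip
{\bf Example 3.} Take a beam with $m=0$, with a cell $a\to c\to b$ and a bend $a'\to c\to b'$. Let $\varphi$ send
$$x_1\leftarrow a\rightarrow c\leftarrow a'\qquad\text{to}\qquad b'\leftarrow c\rightarrow b\leftarrow x_q.$$
Here $U$ and $V$ overlap. The quiver of $L/\varphi$ is an oriented cycle $\xi_1\cdots\xi_{q+1}$ with a loop $\varepsilon$ at its starting vertex. The relations are $\varepsilon^2=\xi_1\cdots\xi_{q+1}$ and
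$$\xi_{q+1}\varepsilon\xi_1=\varepsilon\xi_1\xi_2=\xi_{q+1}\xi_1\xi_2=\xi_q\xi_{q+1}\varepsilon=\xi_q\xi_{q+1}\xi_1=0.$$

\begin{thebibliography}{BGRS}

\bibitem[BGRS]{BGRS} R. Bautista, P. Gabriel, A. V. Roiter, L. Salmer\'on, Representation-finite algebras and multiplicative bases. \emph{Invent. Math.} 81 (1985), 217--285.

\bibitem[B1]{B1} K. Bongartz, Critical simply connected algebras. \emph{Manuscripta Math.} 46 (1984), 117--136.

\bibitem[B2]{B2} K. Bongartz, A criterion for finite representation type. \emph{Math. Ann.} 269 (1984), 1--12.

\bibitem[B3]{B3} K. Bongartz, Indecomposables live in all smaller lengths. \emph{Represent. Theory} 17 (2013), 199--225. arXiv:0904.4609.

\bibitem[B4]{B5} K. Bongartz, On minimal representation-infinite algebras. arXiv:1705.10858.

\bibitem[G]{G} P. Gabriel, Finite representation type is open. In: \emph{Representations of Algebras}, Lecture Notes in Math. 488, Springer (1975), 132--155.

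\bibitem[HV]{HV} D. Happel, D. Vossieck, Minimal algebras of infinite representation type with preprojective component. \emph{Manuscripta Math.} 42 (1983), 221--243.

\bibitem[MV]{MV} R. Mart\'inez-Villa, Algebras stably equivalent to factors of hereditary. In: \emph{Representations of Algebras}, Lecture Notes in Math. 903, Springer (1981), 222--241.

\bibitem[M]{M} K. Mousavand, $\tau$-tilting finiteness of biserial algebras. arXiv:1904.11514.

\bibitem[R1]{R1} C. M. Ringel, \emph{Tame Algebras and Integral Quadratic Forms}. Lecture Notes in Math. 1099, Springer (1984).

\bibitem[R2]{R2} C. M. Ringel, The minimal representation-infinite algebras which are special biserial. In: \emph{Representations of Algebras and Related Topics}, EMS Ser. Congr. Rep. (2011), 501--560. arXiv:1102.4064.

\end{thebibliography}

\end{document}
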